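# Fully Dynamic Edge-Connectivity Augmentation in $\tilde O(n^{14/15})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge-connectivity augmentation problem asks for the fewest edges whose addition makes an $n$-vertex graph $G$ $k$-edge-connected. We study it when $G$ undergoes edge insertions and deletions. To our knowledge, nothing better than recomputation was known in this setting for general $k$. Our main result is a randomized algorithm that maintains the exact optimum in simple graphs using $\tilde O(n^{14/15})$ amortized update time, for every target $k$. We also give two algorithms for multigraphs. One maintains an optimal set of added edges explicitly, with at most $12$ changes and $\tilde O(n)$ amortized time per update, again for every $k$. The other maintains the optimum in $n^{o(1)}$ amortized time whenever $k\le n^{o(1)}$.

## 1 Introduction

Given a graph $G=(V,E)$ and a target $k$, *edge-connectivity augmentation* asks for a smallest set $F$ of new edges, with parallel edges allowed, such that $G+F$ is $k$-edge-connected. We denote the size of such a set by $\mathrm{opt}_k(G)$. Watanabe and Nakamura [WN87] solved the problem in polynomial time, and a long line of work [CS89, Fra92, NGM97, BK00] culminated in the near-linear-time algorithm of Cen, Li and Panigrahi [CLP22]. We consider the fully dynamic setting, where $V$ and $k$ are fixed, edges are inserted and deleted, and $\mathrm{opt}_k(G)$ must be reported after each update.

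Throughout, $G$ has $n\ge2$ vertices and $m$ edges, and $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n$. Update times are amortized and follow polynomial-time preprocessing. We assume that $k$, $m$ and the number of updates are polynomial in $n$. We also assume $k\ge 2$, since $\mathrm{opt}_1(G)$ is the number of components minus one.

Deciding whether $\mathrm{opt}_k(G)=0$ is the threshold version of dynamic edge connectivity, which has seen rapid progress. Thorup [Tho07] obtained update time $\tilde O(k^{14.5}\sqrt n)$, later improved to $\tilde O(k^{5.5}\sqrt n)$ [dVC25]. Subpolynomial time is now known for all $k\le n^{o(1)}$ [JST24, EHL26, EHLZ26]. For unrestricted connectivity in simple graphs, the $\tilde O(n)$ bound of [GHN+23] was recently improved to $\tilde O(n^{12/13})$ [KK26].

All these algorithms track a single smallest cut. In contrast, $\mathrm{opt}_k(G)$ is determined by a packing of up to $n$ disjoint vertex sets, whose cut values range anywhere from $0$ to $k-1$. The best approach we know of for general $k$ reruns [CLP22] on a sparse certificate [NI92]. This takes $\tilde O(n+\min\{m,nk\})$ time per update, which is at least linear in $n$ and can be quadratic. *Can the exact optimum be maintained in $o(n)$ time per update, for every $k$?* We show that in simple graphs it can.

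### 1.1 Results

Our main result maintains the optimum in time sublinear in the number of vertices.

**Theorem 1.1.** *For every $k\ge2$, there is an algorithm that maintains $\mathrm{opt}_k(G)$ for a fully dynamic simple graph $G$ with update time*
$$\tilde O\big(\min\{k^{6.5}\sqrt n,\ 1+n/k\}\big)\le\tilde O(n^{14/15}).$$
*The algorithm is randomized and succeeds with high probability.*

This algorithm reports only the value. Our second algorithm maintains the added edges themselves, and works in multigraphs. It also shows that an optimal solution never has to change by more than a constant number of edges.

**Theorem 1.2.** *For every $k\ge2$, there is an algorithm that, given a fully dynamic multigraph $G$, explicitly maintains a set $F$ of $\mathrm{opt}_k(G)$ edges such that $G+F$ is $k$-edge-connected. Each update removes at most $6$ edges from $F$ and adds at most $6$. The update time is $\tilde O(n)$, and the algorithm succeeds with high probability against an adaptive adversary.*

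Finally, for small targets we reduce the problem to dynamic minimum cut. This gives the following bounds.

**Theorem 1.3.** *In a fully dynamic multigraph, $\mathrm{opt}_k(G)$ can be maintained deterministically with update time $\tilde O(k^{6.5}\sqrt n)$. With high probability, it can be maintained with update time $n^{o(1)}$ if $k\le n^{o(1)}$, and $n^{O(\sqrt\varepsilon)}$ if $k\le n^{\varepsilon}$.*

### 1.2 Related Work

**Augmentation.** We use the formulation of Cai and Sun [CS89] and Frank [Fra92], which first chooses the degrees of the new edges and then pairs them up by splitting-off [Lov79]. Wrobel [Wro26] studies a different dynamic task, in which the algorithm modifies the input graph itself to keep it $k$-edge-connected.

**Cuts that cross a tree twice.** Karger [Kar00] reduced minimum cut to cuts that cross at most two edges of a spanning tree. We take the sampling of promising pairs of tree paths from [MN20], and the monotone search over such pairs from [MN20, GMW20]. Kenneth-Mordoch and Krauthgamer [KK26] showed that one tree packing, and one contraction preserving near-minimum cuts, can be reused for a number of updates proportional to the connectivity, with cut values supplied by dynamic range searching. We use this technique, but must pack the trees in an optimally augmented graph, because $G$ itself may be disconnected.

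**Contractions of simple graphs.** Contractions that preserve non-trivial minimum cuts originate in [KT19]. We adapt the random 2-out contraction of [GNT20]. As in [HKMR25], we extract the contracted graph on demand from a dynamic forest.

## 2 Technical Overview

Call $X\subseteq V$ *proper* if $\emptyset\ne X\ne V$. Let $\delta(X)$ be the set of edges leaving $X$, and let $d(X)=|\delta(X)|$. A subscript indicates the graph when needed. For $x\in\mathbb Z_{\ge0}^V$, write $x(X)=\sum_{v\in X}x_v$ and $f_x(X)=d(X)+x(X)$. The unit vector at $v$ is $\chi_v$.

**Definition 2.1 (Cover).** A vector $x\in\mathbb Z_{\ge 0}^V$ is a *cover* of $G$ if $f_x(X)\ge k$ for every proper $X$. A proper set with $f_x(X)=k$ is *tight*. Given a *floor* $y\in\mathbb Z_{\ge0}^V$, let $\rho_y(G)$ be the minimum of $x(V)$ over covers $x\ge y$, and let $\rho(G)=\rho_0(G)$. A vertex $v$ is *marked* if $x_v>y_v$. It is *free* if it is marked and lies in no tight set.

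It is classical that $\mathrm{opt}_k(G)=\lceil\rho(G)/2\rceil$ (see Section 3), so it suffices to maintain an optimal cover. Decrementing $x$ at a free vertex leaves a cover, and this is the only improvement step needed. A *subpartition* is a possibly empty family of disjoint proper sets.

**Lemma 2.2** (essentially [Fra92])**.** *A cover $x\ge y$ is optimal if and only if it has no free vertex. Moreover,*
$$\rho_y(G)=y(V)+\max_{\text{subpartitions }\mathcal X}\ \sum_{X\in\mathcal X}\big(k-f_y(X)\big).$$

A *unit change* inserts an edge, deletes an edge, or changes one coordinate of $y$ by one. We *repair* an optimal cover in two steps.

1. If an edge $uv$ was deleted, add $\chi_u+\chi_v$ to $x$. If $y_v$ was increased, add $\chi_v$.
2. While there is a free vertex, decrement $x$ at one such vertex.

**Lemma 2.3.** *A repair yields an optimal cover after at most two decrements. From the end of Step 1 onward, each $f_x(X)$ is at least its value before the change minus $2$.*

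Both lemmas are proved in Section 3. The difficulty is to find a free vertex, which requires knowing the union of *all* tight sets. Our main technical tool computes this union without scanning the graph. We store a multigraph as a weighted graph, with parallel edges merged.

**Theorem 2.4 (Tight-Set Oracle).** *Let $H$ be a $k$-edge-connected weighted graph with $N\le n$ vertices and $M$ edges. Call a proper set $X$ light if $d_H(X)\le\frac{17}{16}k$. In $\tilde O(M+N)$ time one can build a data structure that stores another graph $J$ on the same vertices, using $\tilde O(1)$ time per edge update. Given any vector $z\ge0$ such that all proper sets with $d_J(X)+z(X)\le k$ are light, it answers each of the following in $\tilde O(N)$ time.*

1. *Decide whether $z$ is a cover of $J$.*
2. *If it is, list the vertices that lie in a tight set.*
3. *If it is, find a smallest tight set containing a given vertex, or report that none exists. The set is returned as $O(1)$ intervals in one of $O(\log n)$ fixed vertex orders.*

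*With high probability over the construction, all answers are correct.*

The proof, in Section 4, arranges the light sets into two-dimensional grids whose side lengths sum to $\tilde O(N)$. In each grid the tight sets form a lattice, so their union is a single entry, which a monotone search can find.

To apply the oracle, we let $H$ be an optimal augmentation of the current graph. Every set that becomes tight during the next $\Theta(k)$ changes is then light, however small its cut in the graph itself.

**Lemma 2.5.** *Let $k\ge80$. Given a weighted graph $J$ with $N\le n$ vertices and $M$ edges, and a floor $y$, after $\tilde O(M+N)$ preprocessing time one can maintain $\rho_y(J)$ through $k/40$ unit changes in $\tilde O(N)$ time each, with high probability.*

*Proof.* The case $N=1$ is trivial. Otherwise, compute an optimal cover $x\ge y$ by Claim 3.3. Add one unit to a copy of $x$ if its sum is odd, and use Theorem 3.2 to pair its units into an edge set $F$. Then $H=J+F$ is $k$-edge-connected, and initially $d_H(X)\le f_x(X)+1$ for every $X$.

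Build the oracle for $H$, and repair $x$ after each change, using query 2 to find free vertices. By Lemma 2.3, a set that is tight at the time of a query has $d_H(X)\le k+2\cdot\frac k{40}+1\le\frac{17}{16}k$. All queries are therefore valid, and each change needs at most three. ∎

### 2.1 Sublinear Update Time in Simple Graphs

For large $k$ we apply Lemma 2.5 to a contraction of $G$ with $\tilde O(n/k)$ vertices. Low-degree vertices would prevent such a contraction, so we account for their deficiencies in a floor. Apart from one explicit exception, the rest of the optimum is attained by sets whose boundary contains at most half of the edges at any vertex. These sets survive a random contraction with constant probability. Section 5 turns this into the following bound.

**Lemma 2.6.** *For $k\ge120$, one can maintain $\rho(G)$ for a fully dynamic simple graph with update time $\tilde O(1+n/k)$, with high probability.*

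*Proof of Theorem 1.1.* If $k<120$, use the deterministic algorithm of Theorem 1.3. Otherwise, use the faster of that algorithm and Lemma 2.6. The two bounds meet at $k=n^{1/15}$, where both are $\tilde O(n^{14/15})$. ∎

### 2.2 Small Targets

A tight set contains at most $k$ marked vertices. If we keep disjoint tight sets that contain all marked vertices, an update affects at most two of them. Hence only $O(k)$ vertices have to be tested for being free, and each test reduces to minimum cut.

A *cut oracle of cost $U$* maintains a multigraph on at most $n+1$ vertices. It reports whether the edge connectivity is less than $k$, and if so lists the edges of a minimum cut. Each update or query takes amortized time $U$. We prove the following in Section 6.

**Lemma 2.7.** *Given a cut oracle of cost $U$, one can maintain $\rho(G)$ for a fully dynamic multigraph with update time $O(kU)+\tilde O(k^3)$. The reduction is deterministic.*

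We combine it with two known algorithms.

**Theorem 2.8.** *Consider a fully dynamic multigraph whose edge connectivity $\lambda$ never exceeds $\Lambda$. Its minimum cut can be maintained, with the cut edges listed in $\tilde O(1+\lambda)$ time,*

- *deterministically, with update time $\tilde O(\Lambda^5\sqrt m)$* [dVC25]*;*
- *with high probability against an adaptive adversary, with update time $n^{o(1)}$ if $\Lambda\le n^{o(1)}$, and $n^{O(\sqrt\varepsilon)}$ if $\Lambda\le n^\varepsilon$* [EHLZ26]*.*

*Proof of Theorem 1.3.* To build a cut oracle, maintain the union of $k$ peeled forests of its input graph (see Section 3). The union has at most $kn$ edges and minimum degree below $2k$. It has the same cuts of fewer than $k$ edges as the input, and it changes in at most two edges per update. Run Theorem 2.8 on the union with $\Lambda=2k$. The first option gives $U=\tilde O(k^{5.5}\sqrt n)$, and the second gives $U=n^{o(1)}$ or $U=n^{O(\sqrt\varepsilon)}$. Now apply Lemma 2.7. ∎

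### 2.3 Maintaining the Added Edges

A repair changes the optimal degrees by only $O(1)$ units. However, $F$ cannot always follow by changing only the edges at those vertices, since an edge of $F$ inside a set $X$ contributes to $x(X)$ but not to the cut of $X$. We show that all the sets obstructing the removal of one unit contain a common edge of $F$. Breaking this one edge removes every obstruction, and query 3 locates it. The proof of Theorem 1.2 appears in Section 7.

### 2.4 Future Work

**Faster updates.** We do not know whether the factor $k$ in Lemma 2.7 is necessary. Without it, Theorem 1.1 would give $\tilde O(n^{12/13})$, the bound known for edge connectivity.

**Explicit solutions and multigraphs.** Our sublinear bounds maintain only the value, and in multigraphs they require small $k$. We leave open whether Theorem 1.2 can be achieved with $o(n)$ update time.

## 3 Preliminaries

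Counting edges gives, for all $X,Y\subseteq V$ and $x\ge0$,
$$f_x(X)+f_x(Y)\ge f_x(X\cap Y)+f_x(X\cup Y),\tag{1}$$
$$f_x(X)+f_x(Y)\ge f_x(X\setminus Y)+f_x(Y\setminus X)+2x(X\cap Y).\tag{2}$$
The following is immediate from (2).

**Observation 3.1.** *If $X,Y$ are tight for a cover $x$ and neither contains the other, then $X\setminus Y$ and $Y\setminus X$ are tight and $x(X\cap Y)=0$.*

**Static tools.** A proper set $X$ is *extreme* if $d(Z)>d(X)$ for all $\emptyset\ne Z\subsetneq X$. Extreme sets form a laminar family. Every proper set $Y$ contains an extreme set $X$ with $d(X)\le d(Y)$, so a vector is a cover as soon as it satisfies the constraints of the extreme sets.

**Theorem 3.2** ([Lov79, CLP22])**.** *If $k\ge2$ and $x$ is a cover of $G$ with $x(V)$ even, then the units of $x$ can be paired into a set $F$ of edges, possibly including loops, such that $G+F$ is $k$-edge-connected. In a graph with $M$ edges and polynomially bounded integer weights, such a set $F$ (in weighted form) and the tree of extreme sets can be computed in $\tilde O(M+n)$ time, with high probability.*

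Conversely, the degree vector of any feasible $F$ is a cover. Hence $\mathrm{opt}_k(G)=\lceil\rho(G)/2\rceil$.

*Proof of Lemma 2.2.* For every cover $x\ge y$ and subpartition $\mathcal X$, we have $x(V)-y(V)\ge\sum_{X\in\mathcal X}(k-f_y(X))$. An optimal cover clearly has no free vertex. Conversely, suppose that $x$ has no free vertex. Among the families of tight sets that together contain all marked vertices, choose one minimizing $\sum|X|$. No member contains another. If two members intersected, Observation 3.1 would let us replace them by their differences without losing a marked vertex. The family is therefore a subpartition, and it attains equality above. ∎

*Proof of Lemma 2.3.* Step 1 adds at most two units and restores a cover $x\ge y$, in which no $f_x(X)$ is smaller than before the change. Deleting an edge or raising the floor cannot decrease $\rho_y$. Inserting $uv$ decreases $\rho_y$ by at most $2$, because adding $\chi_u+\chi_v$ to a cover of the new graph gives a cover of the old one. Similarly, lowering the floor decreases $\rho_y$ by at most $1$. So $x(V)\le\rho_y+2$ after Step 1, and Lemma 2.2 completes the proof. ∎

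**Claim 3.3.** *An optimal cover $x\ge y$ can be computed in $\tilde O(M+n)$ time, with high probability.*

*Proof.* Start from $x=y$ and process the extreme sets bottom-up. Whenever $f_x(X)<k$, raise one coordinate in $X$ until $f_x(X)=k$. The result is a cover. The maximal sets at which we raised a coordinate remain tight and contain all marked vertices, so the cover is optimal. ∎

**Theorem 3.4** ([Kar00]; see [AGL21] for this form)**.** *Given a weighted graph with $M$ edges and minimum cut $\lambda>0$, one can compute $O(\log n)$ spanning trees in $\tilde O(M)$ time such that, with high probability, every cut of value at most $\frac{17}{16}\lambda$ contains at most two edges of one of the trees.*

**Dynamic tools.** We use the deterministic connectivity and minimum spanning forest structures of [HdLT01]. They take $\tilde O(1)$ amortized time per update and report the changes to the forest. We also use dynamic two-dimensional range sums, with $\tilde O(1)$ time per operation [Cha88].

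To *peel $r$ forests* from a graph, remove a maximal spanning forest $r$ times. If the union of the forests has fewer than $r$ edges in some cut, then one forest misses that cut, so the union contains the entire cut [NI92]. The forests can be maintained in $\tilde O(r)$ time per update, with one connectivity structure for each. A deletion triggers a chain of replacements that brings at most one new edge into the union, and an insertion adds at most the inserted edge.

## 4 The Tight-Set Oracle

In this section we prove Theorem 2.4. We write $V$ for the vertex set of $H$.

Apply Theorem 3.4 to $H$ and fix a preorder of each tree. For each order, store every edge $uv$ of $H$, and separately of $J$, as the weighted points $(u,v)$ and $(v,u)$ in a range-sum structure. If $X$ is a union of $O(1)$ intervals, its cut value is a sum over $O(1)$ rectangles, and takes $\tilde O(1)$ time to compute. This applies to both sides of every cut that contains at most two edges of the tree.

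### 4.1 Arranging the Light Sets in Grids

**Definition 4.1 (Grid).** A *grid* of *size* $p+q$ is an array of proper sets $X_{ij}=A_i\cup B_j$, for $i\in[p]$ and $j\in[q]$, where $A_1\subseteq\dots\subseteq A_p$, $B_1\subseteq\dots\subseteq B_q$, and $A_p\cap B_q=\emptyset$.

The intersection of two entries is obtained by taking the minimum of each index, and their union by taking the maximum. The complements of the entries also form a grid, with both indices reversed, since
$$V\setminus X_{ij}=\big(V\setminus(A_i\cup B_q)\big)\cup(B_q\setminus B_j).$$

**Lemma 4.2.** *In $\tilde O(M+N)$ time one can construct grids of total size $\tilde O(N)$ that, with high probability, contain every light set. Each grid belongs to one tree, and any of its entries can be produced in $O(1)$ time as $O(1)$ intervals of that tree's order.*

*Proof.* Since $H$ is $k$-edge-connected, the cut of each light set contains at most two edges of one of the trees. Fix such a tree $T$. Each side of each cut with a single edge of $T$ gets its own $1\times1$ grid. It remains to handle cuts determined by two tree edges.

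*Two paths.* Let $P,Q$ be edge-disjoint paths in $T$, and let $P'\subseteq P$ and $Q'\subseteq Q$ be sets of edges. For $e\in P$, let $A_e$ be the component of $T-e$ that does not contain $Q$. Define $B_g$ symmetrically for $g\in Q$. The sets $A_e$ and $B_g$ are two of the three components of $T-e-g$. Thus the cut determined by $e,g$ has sides $A_e\cup B_g$ and its complement.

Split $P$ at its vertex closest to $Q$. On each of the two resulting pieces, the sets $A_e$ form a chain, and the same holds for $Q$. Hence at most eight grids, of total size $O(|P'|+|Q'|)$, contain both sides of every cut determined by $e\in P'$ and $g\in Q'$. We store each grid by its two lists of tree edges.

Now partition the edges of $T$ into paths by a heavy-light decomposition [ST83]. Every path of $T$ then meets $O(\log n)$ of these paths.

*Edges on the same path.* Split the path into two halves, apply the construction above to all edges of the halves, and recurse on each half. Over all paths, the total size is $O(N\log n)$.

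*Edges on different paths.* For a tree edge $e$, let $C_e$ be the set of edges of $H$ whose path in $T$ contains $e$, and let $\omega(\cdot)$ denote total weight. The cut determined by $e,g$ is $C_e\triangle C_g$. If its sides are light, then since $\omega(C_e),\omega(C_g)\ge k$,
$$2\,\omega(C_e\cap C_g)\ge\omega(C_e)+\omega(C_g)-\tfrac{17}{16}k\ge\tfrac{15}{16}\,\omega(C_e).$$
So an edge sampled from $C_e$ with probability proportional to its weight has $g$ on its tree path with probability at least $1/3$.

For every $e$, take $O(\log n)$ such samples. Each takes $\tilde O(1)$ time, by binary search in the rectangles that describe $C_e$. Let $L(e)$ consist of the $O(\log^2n)$ decomposition paths met by the tree paths of the samples. With high probability, for every pair $e,g$ that determines a light set, $L(e)$ contains the path of $g$ and $L(g)$ contains the path of $e$.

For distinct decomposition paths $P,Q$, let $P'=\{e\in P:Q\in L(e)\}$ and $Q'=\{g\in Q:P\in L(g)\}$. Apply the two-path construction whenever both sets are nonempty. These sets are found by sorting the lists, and the resulting grids have total size $O(\sum_e|L(e)|)=O(N\log^2n)$. ∎

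### 4.2 Searching a Grid

Fix a query vector $z$, and write $f(i,j)=d_J(X_{ij})+z(X_{ij})$.

**Lemma 4.3.** *Using $\tilde O(p+q)$ evaluations of $f$, one can find its minimum over a grid. If $z$ is a cover of $J$ and the grid has a tight entry, one can also find the union and the intersection of its tight entries, and both are tight entries.*

*Proof.* For $i<i'$ and $j'<j$, inequality (1) gives
$$f(i,j)+f(i',j')\ge f(i,j')+f(i',j).$$
Suppose that $j$ minimizes row $i$ and $j'$ minimizes row $i'$. Then $j'$ also minimizes row $i$, and $j$ also minimizes row $i'$. Consequently, both the first and the last minimizing column are nondecreasing functions of the row. Compute either function by scanning the middle row and recursing on the two remaining blocks. This takes $O((p+q)\log(2p))$ evaluations.

If $z$ is a cover, all entries have value at least $k$, because they are proper sets. By (1), the tight entries are then closed under union and intersection. Their union is the last minimizer of the last row whose minimum is $k$. Their intersection is the first minimizer of the first such row. ∎

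### 4.3 Answering Queries

*Proof of Theorem 2.4.* Construct the grids of Lemma 4.2. Given $z$, compute its prefix sums in every order, so that evaluating an entry takes $\tilde O(1)$ time. By assumption, every proper set of value at most $k$ is an entry of some grid.

For query 1, compare the minimum over all grids with $k$.

For query 2, find the union of the tight entries of each grid. These unions consist of $\tilde O(N)$ intervals in total, and one sweep per order lists their vertices.

For query 3, note that the entries of a grid containing the given vertex, if there are any, form a suffix of its rows or of its columns. Find the smallest tight entry in each such subgrid, and return the smallest overall.

Each query takes $\tilde O(N)$ time. Correctness requires only that the grids contain all light sets, an event that does not depend on $J$ or on the queries. ∎

## 5 Large Targets in Simple Graphs

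In this section we prove Lemma 2.6. Let $y_v=\max\{0,k-d(v)\}$. Every cover is at least $y$, so $\rho(G)=\rho_y(G)$.

Let $G^+$ be obtained from $G$ by adding a root $s$, joined to each $v$ by $y_v$ parallel edges. For $X\subseteq V$, the cut value of $X$ in $G^+$ is $g(X)=f_y(X)$. In particular, $g(v)=\max\{k,d(v)\}$. Let $c_X(v)$ be the number of edges of $G^+$ at $v$ that have exactly one endpoint in $X$.

### 5.1 Stable Sets

**Definition 5.1.** A proper set $X$ is *stable* if $g(X)<k$ and $c_X(v)\le g(v)/2$ for all $v\in V$. It is *nearly stable* if $g(X)\le1.1k$ and $c_X(v)\le0.6\,g(v)$ for all $v\in V$.

Let $d_{\min}$ be the minimum degree of $G$. The constraints of a minimum-degree vertex and of its complement give $\rho(G)\ge2(k-d_{\min})$.

**Lemma 5.2.** *Either $\rho(G)=2(k-d_{\min})$, or the maximum in Lemma 2.2, with floor $y$, is attained by a subpartition into stable sets.*

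*Proof.* Choose an optimal subpartition that minimizes $\sum|X|$. Each member $X$ has $g(X)<k$, and hence at least two vertices. Fix a member $X$ and a vertex $v$.

- If $v\in X$, then $g(X-v)=g(X)+g(v)-2c_X(v)$. By the choice of the subpartition this exceeds $g(X)$, so $c_X(v)<g(v)/2$.
- If $v$ lies in another member $X'$, then $c_X(v)\le c_{X'}(v)<g(v)/2$.
- If $v$ lies in no member and $X+v\ne V$, optimality gives $g(X)\le g(X+v)=g(X)+g(v)-2c_X(v)$. So $c_X(v)\le g(v)/2$.

In the remaining case, $X=V-v$ is the only member. Then $d(v)=d(X)<k$, and
$$\rho(G)=y(V)+k-d(v)-y(X)=2(k-d(v))\le2(k-d_{\min}).\qquad∎$$

### 5.2 Constructing the Contraction

We maintain the adjacency arrays of $G$. We also maintain a minimum spanning forest structure on $V+s$ that holds the edges of $G$, each with weight $1$.

**Lemma 5.3.** *Let $k\le2n$. Using these structures, one can compute in $\tilde O(n)$ amortized time a partition $\mathcal P$ of $V$ into $\tilde O(n/k)$ parts, and list the edges between different parts. There are $\tilde O(n)$ such edges. Each fixed nearly stable set is a union of parts with high probability.*

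*Proof.* In one *trial*, every $v\in V$ picks two of its $g(v)$ edges in $G^+$, uniformly and independently, and all picked edges are contracted.

*Survival.* Fix a nearly stable set $X$. We have $\sum_{v\in V}c_X(v)/g(v)\le2g(X)/k\le2.2$, and $1-a\ge e^{-2a}$ for $0\le a\le0.6$. Hence the probability that no picked edge leaves $X$ is
$$\prod_{v\in V}\Big(1-\frac{c_X(v)}{g(v)}\Big)^2\ge e^{-9}=:p.$$

*Number of components.* Direct each picked edge away from the vertex that picked it. Call $v$ *trapped* if it does not reach $s$ and reaches at most $k/8$ vertices, including itself.

Suppose that $v$ is trapped and reaches exactly $i$ vertices. A breadth-first search from $v$ reveals $2i$ picks, of which $i+1$ lead to vertices that were already discovered. Since $G$ is simple and $g(u)\ge k$ for all $u$, each of these picks does so with conditional probability at most $i/k$. There are at most $4^i$ choices for their positions in the search. Therefore
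$$\Pr[v\text{ is trapped}]\le\sum_{1\le i\le k/8}4^i(i/k)^{i+1}\le\frac1k\sum_{i\ge1}i\,2^{-i}=\frac2k.$$
Every component of the picked edges contains $s$, has more than $k/8$ vertices, or consists of trapped vertices. The expected number of components is thus at most $1+10n/k$.

Discard the trial if it has more than $(2/p)(1+10n/k)$ components. By Markov's inequality, with probability at least $p/2$ the trial is kept and no picked edge leaves $X$.

*Collecting edges.* In each kept trial, peel $2k$ forests from the contracted graph, using only edges of $G$. To do so, insert the picked edges with weight $0$ into the spanning forest structure. The weight-$1$ forest edges then form a maximal spanning forest of the contracted graph. Record and delete them, repeat $2k$ times, and finally undo all changes. Each forest has $O(n/k)$ edges, so the trial takes $O(n)$ operations. If no picked edge leaves $X$, then all of $\delta_G(X)$ is recorded, since it has fewer than $2k$ edges.

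Let $K$ be the set of edges recorded in $O(\log n)$ independent trials. Then $|K|=O(n\log n)$, and $\delta_G(X)\subseteq K$ with high probability.

*The partition.* Find the components of $G-K$ by temporarily deleting $K$ from the structure. Merge into one part all components that contain a vertex of degree less than $0.4k$. Every other component is a part of its own. All edges between parts lie in $K$.

With high probability $X$ is a union of components. Each of its vertices has at least $0.4k$ neighbors in $X$, so it avoids the merged components and is a union of parts.

Finally, an unmerged component either has at least $k/5$ vertices, or has a vertex incident to at least $k/5$ edges of $K$. Hence $|\mathcal P|\le1+5n/k+10|K|/k=\tilde O(n/k)$. ∎

### 5.3 The Dynamic Algorithm

*Proof of Lemma 2.6.* Maintain $d_{\min}$ and $y$ explicitly. A vertex of a stable set has at least $k/2$ neighbors. So if $k>2n$ there are no stable sets, and Lemma 5.2 gives $\rho(G)=\max\{2(k-d_{\min}),y(V)\}$.

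Assume now that $k\le2n$, and divide the updates into epochs of length $\tau=\lfloor k/120\rfloor$. At the start of an epoch, compute $\mathcal P$ by Lemma 5.3. Initialize Lemma 2.5 on the contracted graph $G/\mathcal P$, with the floor $\hat y$ that assigns $y(Q)$ to each part $Q$. An update causes at most three unit changes, one to the edges and two to the floor, so this structure lasts for the whole epoch. After each update, report
$$\max\{\,2(k-d_{\min}),\ \rho_{\hat y}(G/\mathcal P)\,\}.\tag{3}$$

By Lemma 2.2, $\rho_{\hat y}(G/\mathcal P)$ is given by the formula for $\rho_y(G)$, restricted to sets that are unions of parts. Hence (3) never exceeds $\rho(G)$.

For the other direction, first fix the update sequence. At each time when the second alternative of Lemma 5.2 holds, fix an optimal subpartition into stable sets. One update changes $g(X)$ by at most $3$, $c_X(v)$ by at most $2$, and $g(v)$ by at most $1$. So at the start of the epoch, each of these sets satisfied
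$$g(X)\le k+3\tau\le1.1k\qquad\text{and}\qquad c_X(v)\le g(v)/2+2.5\tau\le0.6\,g(v).$$
That is, each was nearly stable. There are at most $n\tau$ such sets, so with high probability all of them are unions of parts. Then (3) equals $\rho(G)$ throughout the epoch.

The correct answers are determined by the input. An adversary that sees only the answers therefore gains nothing by adapting to them before the first error.

An epoch takes $\tilde O(n)$ time to initialize and $\tilde O(n/k)$ time per update. This is $\tilde O(n/k)$ amortized. ∎

## 6 Reduction to Dynamic Minimum Cut

In this section we prove Lemma 2.7. The floor is zero throughout.

Every tight set induces a connected subgraph, since otherwise its value would be at least $2k$. It also has at most $k$ boundary edges and at most $k$ marked vertices. We *describe* a tight set by listing these edges and vertices.

Let $G^x$ be $G$ together with a root $s$, joined to each $v$ by $x_v$ parallel edges. We keep one cut oracle for $G$ and one for $G^x$.

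### 6.1 Testing Vertices

**Claim 6.1.** *Let $x$ be a cover and $W$ a list of $O(k)$ marked vertices. Using $O(k)$ oracle operations, one can determine for each $w\in W$ whether it is free, and if it is not, describe a tight set containing it.*

*Proof.* Suppose first that $x(V)>k$. Temporarily delete one edge $sw$ from $G^x$. The cut of $V$ still has at least $k$ edges. So the connectivity drops below $k$ exactly when $w$ lies in a tight set. In that case the reported cut, together with $w$, describes such a set.

Suppose next that $x(V)\le k$. If $G$ is $k$-edge-connected, every marked vertex is free. Otherwise, let $(S,\bar S)$ be a minimum cut of $G$, of value $\lambda<k$. Both $x(S)$ and $x(\bar S)$ are at least $k-\lambda$, so $\lambda\ge k/2>0$. Take an edge $z_1z_2$ of this cut.

We claim that if $w$ lies in a tight set $Y$, then it lies in a tight set that avoids $z_1$ or $z_2$. Assume without loss of generality that $w\in S$. If $\bar S\subseteq Y$, then $f_x(Y)\ge\lambda+(k-\lambda)+x_w>k$, a contradiction. So $\bar S\setminus Y$ is proper, and (2) applied to $d$ gives
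$$d(Y)+\lambda\ge d(Y\cap S)+d(\bar S\setminus Y)\ge d(Y\cap S)+\lambda.$$
Hence $Y\cap S$ is tight. It contains $w$ and avoids the endpoint of $z_1z_2$ in $\bar S$, which proves the claim.

For $i=1,2$ in turn, add $k$ edges $sz_i$, run the test above for every $w\in W$, and remove the added edges. All sets containing $z_i$, including $V$, now have value at least $k$ during a test. So the test finds a tight set containing $w$ and avoiding $z_i$ exactly when one exists. ∎

### 6.2 Maintaining Disjoint Tight Sets

*Proof of Lemma 2.7.* We maintain an optimal cover $x$ and the descriptions of a family $\mathcal X$ of disjoint tight sets. Every marked vertex lies in a member, and every member contains a marked vertex. For the empty graph, take $x\equiv k$ and the singletons. The initial edges are inserted during preprocessing.

We keep dynamic connectivity structures for $G$ and for $G-\bigcup_{X\in\mathcal X}\delta(X)$. Each member is a component of the latter graph. By labeling one marked vertex of each member, we can find the member containing a given vertex in $\tilde O(1)$ time.

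*Repairing the cover.* On an update to $uv$, first remove the at most two members that contain $u$ or $v$. Then apply the update and Step 1 of the repair. The remaining members are unaffected and are still tight.

Let $W$ be the set of marked vertices outside the remaining members. Then $|W|\le2k+2$, and every free vertex is in $W$. Apply Claim 6.1. If it finds a free vertex, decrement it, update $W$, and apply the claim again. These decrements do not affect the members. By Lemma 2.3, after at most three rounds $x$ is optimal, and each $w\in W$ has a described tight set $Y_w$.

*Restoring the family.* Process the vertices $w\in W$ in turn, skipping those that already lie in a member. Write $Y=Y_w$. Temporarily delete $\delta(Y)$ from the connectivity structure of $G$, so that membership in $Y$ is a connectivity query to $w$.

Let $X_1,\dots,X_r$ be the members that meet $Y$ but are not contained in it. Each is connected, so it contains both endpoints of an edge of $\delta(Y)$. Thus $r\le k$, and we find these members by locating the endpoints of $\delta(Y)$.

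The $X_i$ are disjoint and none of them contains $w$. Applying Observation 3.1 to them one at a time shows that $Y'=Y\setminus\bigcup_iX_i$ is tight and has the same marked vertices as $Y$. We compute $\delta(Y')$ by testing the endpoints of the $O(k^2)$ edges in $\delta(Y)\cup\bigcup_i\delta(X_i)$.

Every member is now either disjoint from $Y'$ or contained in it. Those contained in it are found by locating the marked vertices of $Y$. Replace them by $Y'$. The family remains disjoint, loses no marked vertex, and now contains $w$ in a member.

This takes $\tilde O(k^2)$ time for each $w$. In total, an update uses $O(k)$ oracle operations and $\tilde O(k^3)$ additional time. ∎

## 7 Maintaining an Optimal Solution

In this section we prove Theorem 1.2. We maintain an optimal cover $x$, with floor zero, and a set $F$ such that $G+F$ is $k$-edge-connected and $\deg_F=x+\pi$. Here $\pi$ is zero if $x(V)$ is even, and is a unit vector otherwise. Thus $|F|=\mathrm{opt}_k(G)$. Initially these are computed by Claim 3.3 and Theorem 3.2.

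### 7.1 Constant Recourse

Suppose that $z$ is a cover of $G+F$. To *unsplit* an edge $ab\in F$, remove it from $F$ and add $\chi_a+\chi_b$ to $z$. This preserves $\deg_F+z$. It raises $d_{G+F}(X)+z(X)$ by $2$ if $a,b\in X$, and leaves it unchanged otherwise.

**Lemma 7.1.** *Let $z$ be a cover of $G+F$, and suppose that $\deg_F+z-\chi_w$ is a cover of $G$. After unsplitting at most two edges, $z-\chi_w$ is a cover of $G+F$.*

*Proof.* If $z_w=0$, unsplit an edge of $F$ at $w$. Such an edge exists because covers are nonnegative. Now $z_w>0$. If no set that is tight for $z$ in $G+F$ contains $w$, we are done.

Otherwise, let $Y$ be a smallest such set. Since $z_w>0$, Observation 3.1 implies that every tight set containing $w$ contains $Y$. Let $F[Y]$ be the set of edges of $F$ with both endpoints in $Y$. Then
$$k+2|F[Y]|=d_G(Y)+\deg_F(Y)+z(Y)\ge k+1,$$
where the equality is the tightness of $Y$ and the inequality is the hypothesis. So $F[Y]$ is nonempty. Unsplitting one of its edges raises the value of every tight set containing $w$, after which $z_w$ can be decremented. ∎

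We process an update in three steps. In all of them, $G$ denotes the updated graph.

1. Repair $x$, obtaining $x'=x+\sigma-D$. Here $\sigma$ is the vector added in Step 1 of the repair, and $D\ge0$ has $D(V)\le2$. Choose the new parity vector $\pi'$.
2. Set $z=\sigma+\pi'$. This is a cover of $G+F$, and $\deg_F+z=(x'+\pi')+(\pi+D)$. Remove the at most three units of $\pi+D$ one at a time using Lemma 7.1. Its hypothesis holds because what remains is at least $x'$.
3. Now $\deg_F+z=x'+\pi'$, so $z(V)$ is even. Also $z(V)\le3+3\cdot3=12$. By Theorem 3.2 applied to $G+F$, some pairing of the units of $z$ makes $G+F$ $k$-edge-connected. Try all $O(1)$ pairings, and add a successful one to $F$.

The new set $F$ has exactly $\mathrm{opt}_k(G)$ edges. In particular it has no loops, since discarding a loop would give a smaller solution. At most six edges were removed and at most six were added.

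### 7.2 Implementation

*Proof of Theorem 1.2.* The procedure above makes $O(1)$ queries of the types in Theorem 2.4. It also makes $O(1)$ searches for an edge of $F$ inside a returned set. It remains to implement these.

Suppose first that $k\ge120$, and use epochs of $\tau=\lfloor k/120\rfloor$ updates. At the start of an epoch, peel $2k$ forests from $G$ using a dynamic spanning forest structure, and then undo the deletions. This takes $\tilde O(nk)$ time. Call the union $C$, and apply the updates of the epoch to $C$, ignoring deletions of edges that it does not contain.

Throughout the epoch, every set $X$ satisfies either $d_C(X)=d_G(X)$ or $d_G(X)\ge d_C(X)\ge2k-\tau>k$. Hence every query has the same answer with $C$ in place of $G$.

Let $H$ be the graph $C+F$ at the start of the epoch. It is $k$-edge-connected and has $O(nk)$ edges. Build the oracle for $H$, and use it to store both $J=C$ and $J=C+F$. Also store $F$ in a range-sum structure for each of the oracle's orders. An edge of $F$ inside a returned set can then be found by binary search in $\tilde O(1)$ time.

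We check that all queries are valid. Consider one update, and let $H'$ be the graph $C+F$ just before it. Every query $(J,z)$ made during this update satisfies
$$d_J(X)+z(X)\ge d_{H'}(X)-7\qquad\text{for all }X.$$
In Step 1 this holds because the queried cover is at least $\deg_F$ minus three units, and $C$ loses at most one edge. In Steps 2 and 3 it holds because $J$ lacks at most seven edges of $H'$. Likewise, each completed update removes at most seven edges from $C+F$. So a set of value at most $k$ in any query has $d_H(X)\le k+7\tau\le\frac{17}{16}k$, as required.

An epoch takes $\tilde O(nk)$ time to initialize and $\tilde O(n)$ time per update, which is $\tilde O(n)$ amortized. Each epoch uses fresh randomness, and the oracle's success does not depend on later updates. The guarantee therefore holds against an adaptive adversary.

Finally, suppose that $k<120$. Recompute $C$ after every update. Since $C+F$ has $O(n)$ edges, we can compute the extreme sets of the queried graph $J$ for each query in $\tilde O(n)$ time. They suffice to decide whether $z$ is a cover.

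The other queries only concern tight sets containing a vertex $w$ with $z_w>0$, and a smallest such set $Y$ is extreme. Indeed, if $\emptyset\ne Z\subsetneq Y$ had $d_J(Z)\le d_J(Y)$, then $Z$ would be tight with $z(Z)=z(Y)$. It would thus contain $w$, contradicting the choice of $Y$. So a traversal of the tree of extreme sets answers these queries, and a scan of $F$ finds an edge inside $Y$. ∎

## References

- [AGL21] S. Apers, P. Gawrychowski, T. Lee. Finding the KT partition of a weighted graph in near-linear time. arXiv:2111.01378, 2021.
- [BK00] A. A. Benczúr, D. R. Karger. Augmenting undirected edge connectivity in $\tilde O(n^2)$ time. *J. Algorithms*, 2000.
- [Cha88] B. Chazelle. A functional approach to data structures and its use in multidimensional searching. *SIAM J. Comput.*, 1988.
- [CLP22] R. Cen, J. Li, D. Panigrahi. Edge connectivity augmentation in near-linear time. *STOC*, 2022.
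- [CS89] G.-R. Cai, Y.-G. Sun. The minimum augmentation of any graph to a $k$-edge-connected graph. *Networks*, 1989.
- [dVC25] T. de Vos ⓡ A. B. G. Christiansen. Tree-packing revisited: Faster fully dynamic min-cut and arboricity. *SODA*, 2025.
- [EHL26] A. El-Hayek, M. Henzinger, J. Li. Deterministic and exact fully-dynamic minimum cut of superpolylogarithmic size in subpolynomial time. *SODA*, 2026.
- [EHLZ26] A. El-Hayek, M. Henzinger, D. R. Lolck, D. W. Zheng. Fully dynamic exact minimum cut in graphs with low edge connectivity. arXiv:2612.37916, 2026.
- [Fra92] A. Frank. Augmenting graphs to meet edge-connectivity requirements. *SIAM J. Discrete Math.*, 1992.
- [GHN+23] G. Goranci, M. Henzinger, D. Nanongkai, T. Saranurak, M. Thorup, C. Wulff-Nilsen. Fully dynamic exact edge connectivity in sublinear time. *SODA*, 2023.
- [GMW20] P. Gawrychowski, S. Mozes, O. Weimann. Minimum cut in $O(m\log^2n)$ time. *ICALP*, 2020.
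- [GNT20] M. Ghaffari, K. Nowicki, M. Thorup. Faster algorithms for edge connectivity via random 2-out contractions. *SODA*, 2020.
- [HdLT01] J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM*, 2001.
- [HKMR25] M. Henzinger, E. Kosinas, R. Münk, H. Räcke. Efficient contractions of dynamic graphs – with applications. *ESA*, 2025.
- [JST24] W. Jin, X. Sun, M. Thorup. Fully dynamic min-cut of superconstant size in subpolynomial time. *SODA*, 2024.
- [Kar00] D. R. Karger. Minimum cuts in near-linear time. *J. ACM*, 2000.
- [KK26] Y. Kenneth-Mordoch, R. Krauthgamer. Fully dynamic edge connectivity in $\tilde O(n^{12/13})$ time. arXiv:2607.10689, 2026.
- [KT19] K. Kawarabayashi, M. Thorup. Deterministic edge connectivity in near-linear time. *J. ACM*, 2019.
- [Lov79] L. Lovász. *Combinatorial Problems and Exercises*. North-Holland, 1979.
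- [MN20] S. Mukhopadhyay, D. Nanongkai. Weighted min-cut: sequential, cut-query, and streaming algorithms. *STOC*, 2020.
- [NGM97] D. Naor, D. Gusfield, C. Martel. A fast algorithm for optimally increasing the edge connectivity. *SIAM J. Comput.*, 1997.
- [NI92] H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica*, 1992.
- [ST83] D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
- [Tho07] M. Thorup. Fully-dynamic min-cut. *Combinatorica*, 2007.
- [WN87] T. Watanabe, A. Nakamura. Edge-connectivity augmentation problems. *J. Comput. Syst. Sci.*, 1987.
- [Wro26] B. Wrobel. Dynamic framework for edge-connectivity maintenance of simple graphs. arXiv:2601.20137, 2026.
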